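\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\bV}{\mathbb V}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\Lie}{\mathcal L}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[$\partial\bar\partial$-lemmas for forms with poles]{$\partial\bar\partial$-lemmas for logarithmic forms and for forms with poles of arbitrary order}
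\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 58A14; Secondary 32J27, 14F40, 32G05}
\keywords{Hodge theory, logarithmic forms, irregular connections, deformations of complex structures}

\begin{abstract}
Liu, Rao and Wan solved the equation $\bar\partial x=\partial\alpha$ for logarithmic forms on a compact K\"ahler manifold. We solve $(\bar\partial+c\theta)x=\nabla\alpha$ for the forms generated by logarithmic forms and a closed meromorphic one-form $\theta$ with poles of arbitrary order. The coefficients are unitary, of any rank and with real weights, and the manifold is of Fujiki class $\mathcal C$. We also solve the stronger equation $\bar\partial\partial\gamma=\partial\alpha$ for logarithmic forms. The potential $\gamma$ contains mild logarithmic terms, and we show that these cannot be avoided. In the resulting complex, solvability for all subdivisors is equivalent to the ordinary $\partial\bar\partial$-lemma on all strata. As applications we obtain a degeneracy theorem and an unobstructedness theorem which allows anticanonical divisors with coefficients greater than one.
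\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

The Hodge theory of logarithmic forms goes back to P. Deligne \cite{De70,De71}, and H. Esnault and E. Viehweg \cite{EV} made it a source of vanishing theorems. Let $X$ be a compact complex manifold of dimension $n$, let $D=\sum_{i=1}^rD_i$ be a simple normal crossing divisor, and put $U=X-D$. For K\"ahler $X$, K. Liu, S. Rao and X. Wan \cite[Theorem 0.1]{LRW} proved that if $\alpha\in A^{0,q}(X,\Omega^p_X(\log D))$ and $\db\p\alpha=0$, then
\begin{equation}\label{eq0}
\db x=\p\alpha
\end{equation}
has a logarithmic solution. They proved the same after twisting by $\cO_X(-D)$. Wan \cite{Wan} and R. Zhang \cite{Zh1} extended this to line bundles with rational weights in $[0,1]$, and Zhang \cite{Zh2} recently reached Fujiki's class $\mathcal C$, the manifolds having a K\"ahler modification. J. Cao and M. P\u aun \cite{CP} developed a version for conic currents, which also permits semipositive curvature in bidegree $(n,q)$; see the survey \cite{Cao}. In all these results the poles are logarithmic.

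Our first theorem allows poles of any order. Call a closed meromorphic one-form $\theta$ \emph{good} if there is a divisor $P=\sum e_iD_i$, with $e_i\geq0$, such that locally
$$\theta=d(1/t)+\text{a logarithmic one-form},\qquad t\ \text{a local equation of}\ P.$$
Every closed meromorphic one-form becomes good on a modification (Remark \ref{good}). The locally free sheaves
$$\Omega^p_\theta=\Omega^p_X(\log D)+\theta\wedge\Omega^{p-1}_X(\log D)$$
form a complex. Let $(V,\nabla)$ be a holomorphic vector bundle with an integrable logarithmic connection. Call it \emph{admissible} if its monodromy is unitary and there is a real $\mu\in[0,1]$ such that, for each $i$, the eigenvalues of $\operatorname{Res}_{D_i}\nabla$ lie
$$\text{all in }[\mu e_i,\mu e_i+1)\qquad\text{or all in }(\mu e_i,\mu e_i+1].$$
We extend $\nabla$ to smooth forms as an operator of type $(1,0)$.

\begin{thm}[=Theorem \ref{main}]\label{A}
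Let $X$ be of class $\mathcal C$, $\theta$ good, $V$ admissible and $c\in\C$. If $\alpha\in A^{0,\bullet}(X,\Omega_\theta^\bullet\otimes V)$ and $(\db+c\theta\wedge)\nabla\alpha=0$, then
$$(\db+c\theta\wedge)x=\nabla\alpha$$
has a solution $x\in A^{0,\bullet}(X,\Omega_\theta^\bullet\otimes V)$.
\end{thm}

The two main theorems of \cite{LRW} are the cases $\theta=0$, $V=\cO_X$ and $\theta=0$, $V=\cO_X(-D)$. The weighted versions above have $\theta=0$ and $V$ of rank one. Neither end of the range $[0,e_i+1]$ of the residues can be moved (Remark \ref{range}).

The classical $\p\db$-lemma gives more than \eqref{eq0}: it gives a potential,
\begin{equation}\label{eq1}
\db\p\gamma=\p\alpha .
\end{equation}
The literal logarithmic analogue of this is false.

\begin{prop}[=Proposition \ref{counter}]
In every dimension $n\geq2$ there are a projective manifold $X$, a smooth divisor $D$ and a logarithmic $(1,1)$-form $\alpha$ with $\db\p\alpha=0$ such that \eqref{eq1} has no solution in $A^{0,0}(X,\Omega^1_X(\log D))$.
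\end{prop}

A small enlargement repairs it. Let $B(X,D)$ be the double complex of forms on $U$ which, near each point where $D=\{z_1\cdots z_l=0\}$, are finite sums of forms $\phi\wedge g_1\wedge\dots\wedge g_l$, with $\phi$ smooth across $D$ and
$$g_i\in\Big\{1,\ \frac{dz_i}{z_i},\ \bar z_i\log|z_i|^2,\ \log|z_i|^2\,d\bar z_i\Big\}.$$
It contains the logarithmic forms and has the same $\db$-cohomology. For this complex we determine exactly what replaces the K\"ahler hypothesis. The \emph{strata} are the manifolds $D_I=\bigcap_{i\in I}D_i$, including $D_\emptyset=X$.

\begin{thm}[=Theorem \ref{iff}]\label{B}
For any compact complex manifold $X$ the following are equivalent.
\begin{enumerate}
\item Every stratum satisfies the $\p\db$-lemma.
\item For every divisor $0\le D'\leq D$ and every $\alpha\in B(X,D')$ with $\db\p\alpha=0$, equation \eqref{eq1} has a solution in $B(X,D')$.
\item For all such $D'$ and $\alpha$, equation \eqref{eq0} has a solution in $B(X,D')$.
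\end{enumerate}
If these hold, then \eqref{eq0} has a logarithmic solution whenever $\alpha$ is logarithmic and $\db\p\alpha=0$.
\end{thm}

Condition (1) holds in class $\mathcal C$. It does not follow from the $\p\db$-lemma on $X$ alone, by an example of W. Liu and S. Rao \cite{LR}. We do not know whether (1) is still necessary if only logarithmic $\alpha$ are tested. The case $D=0$ shows that solving \eqref{eq0} is strictly stronger than degeneracy at $E_1$, which holds on a Hopf surface.

We give two applications. The first concerns degeneracy.

\begin{cor}[=Corollary \ref{deg}]
Under the hypotheses of Theorem \ref{A}, all holomorphic sections of $\Omega^p_\theta\otimes V$ are $\nabla$-closed, and the dimension of $\mathbb H^k(X,(\Omega^\bullet_\theta\otimes V,u\nabla+c\theta\wedge))$ is independent of $u\in\C$.
\end{cor}

For $V=\cO_X(-P)$ this is the Kontsevich complex. When $X$ is projective and $\theta=df$, its degeneracy was proved by Esnault, Sabbah and Yu, with contributions of Kontsevich and M. Saito \cite{ESY}; see also \cite{KKP17} and, for the approach by twistor $\mathcal D$-modules, \cite{Mo}. Logarithmic $\theta$ was studied by Arapura \cite{Ar}, and general closed algebraic one-forms by Kontsevich and Soibelman \cite{KS}.

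The second application concerns the dual $T_\theta$ of $\Omega^1_\theta$. This is the sheaf of vector fields which preserve $D$ and the polar part of $1/t$.

\begin{thm}[=Theorem \ref{btt}]
Let $X$ be of class $\mathcal C$ and $\theta$ good. Suppose that $c_1(X)=\sum b_i[D_i]+\nu[P]$ in $H^2(X,\mathbb R)$, with $b_i,\nu\in[0,1]$. Then every class in $H^1(X,T_\theta)$ is tangent to a holomorphic family of integrable Beltrami differentials in $A^{0,1}(X,T_\theta)$.
\end{thm}

For $P=0$ this is the logarithmic unobstructedness theorem of \cite{KKP08,Ia,LRW,Wan,Zh1,Zh2}. For $P\ne0$ the coefficients $b_i+\nu e_i$ may exceed one. The closest earlier result in that case is the theorem of \cite{KKP17} on projective Landau--Ginzburg models, where $\theta=df$, $P$ is reduced and $K_X+D$ is trivial.

To prove Theorem \ref{A} we map the given complex to a larger one in which \eqref{eq1} is solvable. This stronger property survives twisting by $\theta$. The construction borrows from the complexes with logarithmic coefficients of Navarro Aznar \cite{NA} and Burgos \cite{Bu}, from adelic resolutions \cite{Be}, from Deligne's filtration by residues \cite{De71}, and from Steenbrink's relative logarithmic complex \cite{St}.

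Section \ref{s1} collects algebraic and local preliminaries. Section \ref{s2} treats equation \eqref{eq1}, and Section \ref{s3} proves Theorem \ref{A}. The applications are in Sections \ref{s4} and \ref{s5}.

\section{Logarithmic forms and asymptotic expansions}\label{s1}

We write $L^p=\Omega^p_X(\log D)$ and $\N=\{0,1,\dots\}$. From now on $\p$ also denotes the operator $\nabla$ on forms with coefficients. Each stratum carries the divisor cut out by the remaining $D_i$, so we allow the $D_i$ to be disconnected or empty. Submanifolds of a manifold of class $\mathcal C$ are of class $\mathcal C$ \cite{Fu,Va}. Global sections are exact on $C^\infty_X$-modules, so quasi-isomorphisms between complexes of such sheaves may be checked locally.

\subsection{Double complexes}
Double complexes are bounded and have anticommuting differentials $\p,\db$. We say that $C$ is \emph{weak} if $\Ker\db\cap\im\p\subset\im\db$, and \emph{strong} if $\Ker\db\cap\im\p=\im\db\p$. Thus $C$ is strong exactly when $(\p C,\db)$ is acyclic. By conjugation, a manifold satisfies the $\p\db$-lemma exactly when its complex of smooth forms is strong.

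\begin{lemma}\label{alg}
\begin{enumerate}
\item Let $0\to C'\to C\to C''\to0$ be exact, with $H_\p C'\to H_\p C$ injective. If two of the complexes are strong, so is the third. If $C'$ is strong and $C$ is weak, then $C''$ is weak.
\item Suppose that $C\to C'$ is a $\db$-quasi-isomorphism and that $(H_\p C,\db)\to(H_\p C',\db)$ is a quasi-isomorphism. Then $C$ is strong if and only if $C'$ is.
\item Let $C$ be strong, and let $\Theta$ be an operator of bidegree $(1,0)$ and square zero which anticommutes with $\p$ and $\db$. Then $(\p C,\db+\Theta)$ is acyclic, and
$$(\Ker\p,\db+\Theta)\longrightarrow(C,\db+u\p+\Theta)$$
is a quasi-isomorphism for every $u\in\C$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The injectivity makes $0\to\p C'\to\p C\to\p C''\to0$ exact. Both claims follow, since $C$ is weak exactly when $H_{\db}(\p C)\to H_{\db}(C)$ is zero.

(2) Let $Z^p=\Ker\p\cap C^{p,\bullet}$. Apply the five lemma alternately to
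$$0\to\p C^{p-1,\bullet}\to Z^p\to H^{p,\bullet}_\p\to0,\qquad 0\to Z^p\to C^{p,\bullet}\to\p C^{p,\bullet}\to0 .$$
By induction on $p$, the map $\p C\to\p C'$ is a $\db$-quasi-isomorphism.

(3) The first claim follows by filtering by $p$. The cokernel of the displayed map is $(C/\Ker\p,\db+\Theta)$, which $\p$ identifies up to sign with $(\p C,\db+\Theta)$.
\end{proof}

\subsection{Good forms and lattices}
If $t,t'$ are two choices in the definition of a good form, then $d(1/t-1/t')$ is logarithmic, so $1/t-1/t'$ is holomorphic. Hence $t/t'\equiv1$ modulo $t$, and $\tau=dt/t$ is well defined modulo $tL^1$. We obtain a complex supported on $P$,
$$\bar L=L/(tL+\tau\wedge L).$$
Near a point of $P$ we use \emph{adapted} logarithmic coordinates, those in which $t=\prod z_i^{e_i}$. There $t\theta\equiv-\tau$ modulo $tL^1$, so $t\theta$ is part of a basis of $L^1$. If $L'$ is the exterior algebra on the other basis elements, then
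\begin{equation}\label{split}
L=L'\oplus t\theta\wedge L',\qquad \Omega_\theta=L'\oplus\theta\wedge L',\qquad \bar L\cong L'/tL'.
\end{equation}

\begin{rem}\label{good}
Let $\theta$ be any closed meromorphic one-form. After resolving its polar set it is locally $df+\sum c_i\,dz_i/z_i$, where $f$ is meromorphic and unique up to a holomorphic function. Now principalize the fractional ideal $\cO_X+\cO_Xf$, keeping normal crossings. Then $f$ or $1/f$ is holomorphic at each point, so $\theta$ is good.
\end{rem}

Let $\bV$ be a unitary local system on $U$. On a coordinate polydisc it has an orthonormal basis of multivalued flat sections $v$ which are eigenvectors of the local monodromies. Define $\rho_i=\rho_i(v)\in[0,1)$ by requiring $z^\rho v$ to be single valued.

Let $w=(w_1,\dots,w_r)$, where each $w_i$ is a real number $y$ or a symbol $y+$. Deligne's extension $V^w$ \cite{De70} has the local frame consisting of the single valued sections $z^av$ with $a_i\in[y,y+1)$ in the first case and $a_i\in(y,y+1]$ in the second. We say that $w$ has \emph{level} $\lambda$ if $w_i\in\{\lambda e_i,\lambda e_i+\}$ for all $i$. The admissible bundles are the $V^w$ of level $\mu\in[0,1]$.

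\subsection{Expansions}
Fix $\rho\in[0,1)$, and let $\ell=\log|z|^2$ on a small punctured disc. A \emph{monomial} is a multivalued form
$$z^a\bar z^b\ell^k\Big(\frac{dz}z\Big)^{\epsilon}\wedge\Big(\frac{d\bar z}{\bar z}\Big)^{\epsilon'},\qquad a,b\in\mathbb R,\quad a-b\in\rho+\mathbb Z,\quad k\in\N,\quad\epsilon,\epsilon'\in\{0,1\}.$$
A set $\Sigma$ of monomials is \emph{stable} if it meets all four bidegrees and is closed under multiplication by $z$ and $\bar z$ and under lowering $k$. Let $M(\Sigma)$ be its span over $C^\infty(\Delta)$, where $\Delta$ is the full disc.

Call $\Sigma$ \emph{bounded} if $k$ is bounded and $(a,b)$ lies in finitely many translates of $\N^2$. Then $M(\Sigma)$ is finitely generated, so it is a nuclear Fr\'echet space. Taylor expansion and Borel's theorem give an exact sequence
\begin{equation}\label{borel}
0\to\{\text{forms vanishing to infinite order at }0\}\to M(\Sigma)\to\C^\Sigma\to0,
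\end{equation}
whose first term does not depend on $\Sigma$.

On a polydisc, let $M(\Sigma_1,\dots,\Sigma_n)$ be the span over $C^\infty(\Delta^n)$ of the products of one monomial from each $\Sigma_i$. The completed tensor product of nuclear Fr\'echet spaces preserves injections and short exact sequences \cite{Gr}. Hence this span is the union of the spaces $M(\Sigma_1^0)\widehat\otimes\cdots\widehat\otimes M(\Sigma_n^0)$ over the bounded stable subsets $\Sigma^0_i\subset\Sigma_i$. Tensor products of such unions are always understood in this way.

\begin{lemma}\label{exp}
Let $\delta$ be $\p$ or $\db$. Let $\Sigma_i\subset\Sigma_i'$ be stable sets whose $\C$-linear spans are $\delta$-complexes, and suppose that each inclusion of spans is a quasi-isomorphism. Then $M(\Sigma_1,\dots,\Sigma_n)\subset M(\Sigma'_1,\dots,\Sigma'_n)$ is a $\delta$-quasi-isomorphism.
\end{lemma}
\begin{proof}
We may assume that the sets differ for one $i$ only, and by symmetry that $\delta=\p$. By \eqref{borel} the quotient consists of formal series in the monomials of $\Sigma_i'\setminus\Sigma_i$, with bounded support. Their coefficients lie in one of the Fr\'echet spaces of forms in the other variables.

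On the quotient of the linear spans, $\p$ is a bijection from the part $\epsilon=0$ to the part $\epsilon=1$. It preserves $(a,b,\epsilon')$ and is induced by $a+d/d\ell$, so its inverse raises $k$ by at most one. This inverse therefore acts termwise on our series. It anticommutes with the differential in the other variables, so it is a contracting homotopy.
\end{proof}

We shall use the following sets. In the first three, $\rho=0$ and $a,b\in\N$. In the fourth, $\rho\neq0$.
\begin{align*}
\Sigma^{\rm sm}&:\quad k=0,\ a\geq\epsilon,\ b\geq\epsilon';\\
\Sigma^{\log}&:\quad (k=0,\ b\geq\epsilon')\ \text{ or }\ (k=1,\ a\geq\epsilon,\ b\geq1);\\
\Sigma^{\rm aux}&:\quad (k=0,\ b\geq\epsilon')\ \text{ or }\ (k=1,\ a\geq\epsilon,\ b\geq\epsilon');\\
\Sigma^{\rho}&:\quad k=0\ \text{ and }\ (a,b)\in\big((\rho,\epsilon')+\N^2\big)\cup\big((\epsilon,1-\rho)+\N^2\big);\\
\Sigma^{\rm mer}&:\quad b>0\ \text{ or }\ b=k=\epsilon'=0.
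\end{align*}
All of them span $\p$-complexes, and all but $\Sigma^{\rm aux}$ span $\db$-complexes. When $a\ne0$, membership does not depend on $\epsilon$, and $a+d/d\ell$ is invertible. So the hypothesis of Lemma \ref{exp} for $\p$ needs to be tested only at $a=0$. Likewise, for $\db$ it needs to be tested only at $b=0$.

\section{Solving the $\p\db$-equation for logarithmic forms}\label{s2}

For $T\subset\{1,\dots,r\}$, let $B_T(X,\bV)$ be the double complex of $\bV$-valued forms on $U$ which near each point of $X$ lie in $\bigoplus_vM(\Sigma_1,\dots,\Sigma_n)v$, where
$$\Sigma_i=\begin{cases}\Sigma^{\rho_i}&\text{if }\rho_i(v)\ne0,\\ \Sigma^{\log}&\text{if }\rho_i(v)=0\text{ and }i\in T,\\ \Sigma^{\rm sm}&\text{for all other coordinates.}\end{cases}$$
These are modules over smooth forms, and they are unchanged when $z_i$ is multiplied by a unit. So the definition is independent of coordinates. We have $B_T(X,\C)=B(X,\sum_{i\in T}D_i)$.

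Let $V^0$ be the extension with residues in $[0,1)$. For $T=\{1,\dots,r\}$, Lemma \ref{exp} shows that
\begin{equation}\label{incl}
A^{0,\bullet}(X,L^\bullet\otimes V^0)\subset B_T(X,\bV)\quad\text{is a $\db$-quasi-isomorphism,}
\end{equation}
since the two sides have the same monomials with $b=0$.

We begin with $T=\emptyset$. The next lemma is a form of Timmerscheidt's Hodge decomposition \cite[Appendix]{EV}. Testing $\db$-exactness by duality follows \cite{LRW}, and a K\"ahler modification is used in this way in \cite{Zh2}.

\begin{lemma}\label{pure}
If $B_\emptyset(X,\bV)$ and $B_\emptyset(X,\bV^*)$ are weak, then they are strong. This is the case when $X$ is of class $\mathcal C$.
\end{lemma}
\begin{proof}
Let $\widetilde\Omega^p(\bV)\subset L^p\otimes V^0$ be the locally free sheaf generated by the products of $z^\rho v$ with $p$ of the forms $dz_i/z_i$ (for $\rho_i\neq0$) and $dz_i$ (for the other coordinates). By Lemma \ref{exp}, its Dolbeault complex is quasi-isomorphic to $B^{p,\bullet}_\emptyset(X,\bV)$. The pairing $\widetilde\Omega^p(\bV)\times\widetilde\Omega^{n-p}(\bV^*)\to K_X$ is perfect. Also, conjugation exchanges $B_\emptyset(X,\bV)$ and $B_\emptyset(X,\bV^*)$. By Serre duality, the dimensions of both the $\db$-cohomology and the $\p$-cohomology therefore satisfy
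\begin{equation}\label{serre}
h^{p,q}(\bV)=h^{n-p,n-q}(\bV^*)<\infty .
\end{equation}

Suppose both complexes are weak. The higher differentials of the first spectral sequence take values represented by $\db$-closed, $\p$-exact forms. So it degenerates at $E_1$, and by conjugation so does the second. Let $F,\bar F$ be the two filtrations on the total cohomology $H^k$.

We claim that $F^p\cap\bar F^{k+1-p}=0$. Suppose $\phi-\psi=d\eta$, where $\phi\in F^p$ and $\psi\in\bar F^{k+1-p}$ are closed. Comparing types shows that $\phi$ is cohomologous to $\p\eta^{p-1,k-p}$. This form equals $\db x$ for some $x$, so it is cohomologous to $-\p x$, which has higher holomorphic degree. Repeating the step gives $[\phi]=0$.

Hence $\dim F^p+\dim\bar F^{k+1-p}\leq\dim H^k$. By \eqref{serre}, the same inequality for $\bV^*$, with $(k,p)$ replaced by $(2n-k,n+1-p)$, is the reverse inequality. So $F$ and $\bar F$ are $k$-opposite. A bounded double complex whose two spectral sequences degenerate at $E_1$ and induce opposite filtrations satisfies the $\p\db$-lemma \cite[(5.15), (5.17)]{DGMS}. This proves the first assertion.

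Now let $\pi:X'\to X$ be a K\"ahler modification such that $\pi^{-1}D$ has simple normal crossings. Give $\pi^{-1}U$ a K\"ahler metric of Poincar\'e type. It is complete and has finite volume. The pull-backs of $z_i^{\rho}dz_i/z_i$ for $\rho>0$, and of their conjugates, are bounded. Hence all forms in $B_\emptyset$ pull back to $L^2$ forms. On a complete K\"ahler manifold with unitary flat coefficients, one may integrate by parts, and the $L^2$ harmonic forms for $\p$ and $\db$ coincide \cite[Chapters VII, VIII]{Dem}. So a $\db$-closed form $\p\alpha$ of type $(p,q)$ is orthogonal to the harmonic forms, and thus lies in the closure of $\im\db$.

Write $\p\alpha=\phi+\db\beta$ with $\phi\in A^{0,q}(X,\widetilde\Omega^p(\bV))$ and $\beta\in B_\emptyset(X,\bV)$. Then $\int\phi\wedge\psi=0$ for every $\db$-closed $\psi\in A^{0,n-q}(X,\widetilde\Omega^{n-p}(\bV^*))$. By Serre duality $\phi$ is $\db$-exact. The same argument applies to $\bV^*$.
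\end{proof}

Let $\bV_i$ be the unitary local system on $D_i-\bigcup_{j\neq i}D_j$ formed by the invariants of the local monodromy around $D_i$.

\begin{lemma}\label{res}
Let $i\in T$, put $T'=T\setminus\{i\}$, and suppose that $B_{T'}(X,\bV)$ is strong. If $B_{T'}(D_i,\bV_i)$ is strong, then $B_T(X,\bV)$ is strong. If $B_T(X,\bV)$ is weak, then $B_{T'}(D_i,\bV_i)$ is weak.
\end{lemma}
\begin{proof}
The Poincar\'e residue takes the coefficient of the monomial $dz_i/z_i$ in the expansion in $z_i$. Up to a shift and signs it gives an exact sequence of double complexes
$$0\to B'\to B_T(X,\bV)\to B_{T'}(D_i,\bV_i)\to0 .$$
Here $B'$ is defined by using $\Sigma^{\log}\setminus\{dz/z\}$ in place of $\Sigma^{\log}$ in the $i$-th variable. Define a $\p$-complex $B''$ by using $\Sigma^{\rm aux}$ there instead. Then
$$B_{T'}(X,\bV)\subset B'\subset B_T(X,\bV)\subset B''.$$

At $b=0$, the sets $\Sigma^{\rm sm}$ and $\Sigma^{\log}\setminus\{dz/z\}$ agree. At $a=0$, each of $\Sigma^{\log}\setminus\{dz/z\}$ and $\Sigma^{\rm aux}$ is obtained from $\Sigma^{\rm sm}$ by adding pairs $\ell g$, $\p(\ell g)$, where $g$ is an antiholomorphic monomial. By Lemma \ref{exp}, the inclusion $B_{T'}(X,\bV)\subset B'$ is a quasi-isomorphism for both differentials, and $B_{T'}(X,\bV)\subset B''$ is one for $\p$.

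So $B'$ is strong by Lemma \ref{alg}(2). The map $H_\p B'\to H_\p B''$ is bijective, so $H_\p B'\to H_\p B_T(X,\bV)$ is injective. Now apply Lemma \ref{alg}(1).
\end{proof}

By induction on $|T|$, Lemmas \ref{pure} and \ref{res} give the following.

\begin{prop}\label{unitary}
If $X$ is of class $\mathcal C$, then $B_T(X,\bV)$ is strong for every $T$ and every unitary $\bV$.
\end{prop}

\begin{thm}\label{iff}
For any compact complex manifold $X$ the following are equivalent: {\rm(1)} every stratum satisfies the $\p\db$-lemma; {\rm(2)} every $B_T(X,\C)$ is strong; {\rm(3)} every $B_T(X,\C)$ is weak. These conditions imply that $A^{0,\bullet}(X,L^\bullet)$ is weak.
\end{thm}
\begin{proof}
Let $I\cap T=\emptyset$. By Lemma \ref{res} and induction on $|T|$, the complex $B_T(D_I,\C)$ is strong provided that $D_{I'}$ satisfies the $\p\db$-lemma for all $I\subset I'\subset I\cup T$. So (1) implies (2), which implies (3).

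Assume (3), and suppose that $T$ is minimal such that $D_T$ fails the $\p\db$-lemma. For $I\subsetneq T$ and $i\in T\setminus I$, the complex $B_{T\setminus(I\cup\{i\})}(D_I,\C)$ is strong by the first paragraph. By Lemma \ref{res}, weakness passes from $B_{T\setminus I}(D_I,\C)$ to $B_{T\setminus(I\cup\{i\})}(D_{I\cup\{i\}},\C)$. Starting from $I=\emptyset$, we find that the complex of smooth forms on $D_T$ is weak. By Lemma \ref{pure} it is strong, a contradiction.

The last assertion follows from \eqref{incl}.
\end{proof}

We now show that the terms containing $\log|z_i|^2$ are needed.

\begin{prop}\label{counter}
For every $n\geq2$ there are a projective $n$-fold $X$, a smooth divisor $D$ and $\alpha\in A^{0,1}(X,L^1)$ such that $\db\p\alpha=0$ and $\p\alpha\notin\db\p A^{0,0}(X,L^1)$.
\end{prop}
\begin{proof}
It suffices to treat $n=2$, since we can multiply by $\mathbb P^{n-2}$ and restrict a potential to a slice. Take a projective elliptic surface with a section and nonconstant $j$-invariant. Let $D$ be a general fibre. It is the divisor $z=0$ in a neighborhood $(\Delta_z\times\C_w)/(\mathbb Z+\sigma(z)\mathbb Z)$, with $\sigma'(0)\ne0$.

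First we note that
\begin{equation}\label{ks}
H^0(D,\Omega^1_X|_D)=\C\,dz .
\end{equation}
Indeed, for a section $g(w)dw+h(w)dz$, periodicity makes $g$ constant and gives $h(w+1)=h(w)$ and $h(w+\sigma(0))=h(w)-g\sigma'(0)$. So $h'$ is constant, then $h$ is constant, and finally $g=0$.

Write $w=y_1+\sigma y_2$ with $y_1,y_2$ real. The forms $dy_1,dy_2$ descend to the quotient. Let $S'=\sigma$ and put $\phi=z\,\p y_1+S(z)\,\p y_2$. Then $\p\phi=dz\wedge dw$.

Let $\chi$ be a cut-off function equal to one near $D$, and put $\alpha_0=\chi\,\frac{dz}z\wedge\bar\phi$. The form $\db\p\alpha_0$ vanishes near $D$. By Stokes' theorem its integral is a constant multiple of $\int_Dd\bar\phi=0$. So it equals $\db\p\beta$ for a smooth $(1,1)$-form $\beta$ on $X$. Put $\alpha=\alpha_0-\beta$.

Suppose that $\p\alpha=\db\p\gamma$ with $\gamma$ logarithmic. Near $D$ write $\gamma=f\,dz/z+\gamma'$ with $f,\gamma'$ smooth. Then $\frac{dz}z\wedge\p(\bar\phi-\db f)$ is smooth. So the $(1,0)$-form $\psi=\phi-\p\bar f$ has the property that $d\bar z\wedge\db\psi$ is divisible by $\bar z$. This means that $\psi$, with coefficients taken modulo $(\bar z,z^2)$, is a holomorphic section of $\Omega^1_X|_{2D}$. Applying \eqref{ks} twice gives
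$$\psi\equiv(c_0+c_1z)\,dz\quad\text{modulo }(\bar z,z^2)$$
with constants $c_0,c_1$. Thus the coefficient of $\p\psi$ vanishes on $D$. But $\p\psi=dz\wedge dw$.
\end{proof}

\section{Solving $\db$-equations for forms with higher order poles}\label{s3}

In this section $X$ is of class $\mathcal C$. We construct an exact functor $R$ from coherent complexes to double complexes. We show that it takes strong values, first on elementary complexes and then on the extensions of them that we need.

\subsection{A resolution of the structure sheaf}
Let $\cR$ be the sheaf of algebras on $X$, consisting of $(0,\bullet)$-forms on $U$, generated over the smooth forms $\mathcal A_X^{0,\bullet}$ by
$$z_i^{-1},\qquad |z_i|^{2b}\ell_i^k,\qquad|z_i|^{2b}\ell_i^k\,\frac{d\bar z_i}{\bar z_i}\qquad(b>0,\ k\in\N).$$
Here $z_i$ runs over the local equations of the $D_i$, and $\ell_i=\log|z_i|^2$. In each such variable $\cR$ is given by the part $\epsilon=0$ of $\Sigma^{\rm mer}$, with $\rho=0$.

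For $I\subset\{1,\dots,r\}$, let $\cR_I$ be the quotient of $\cR$ by the generators of the last two kinds with $i\in I$. It is supported on $D_I$. For $J\subset I$, let $\cR_{I,J}\subset\cR_I$ be the subalgebra obtained by omitting the generators $z_j^{-1}$, $j\in J$. By \eqref{borel}, $\cR_{I,J}$ is locally a completed tensor product. Its factor in the variable $z_i$ is
$$\C[[z_i]]\ \ (i\in J),\qquad\C((z_i))\ \ (i\in I\setminus J),\qquad\text{that of }\cR\ \ (i\notin I).$$
These sheaves are $C_X^\infty$-modules. The operator $\db$ and the logarithmic vector fields act on them.

Place $\cR_{I,J}$ in degree $|I\setminus J|$. Form the total complex $\cR^{\rm tot}$ using $\db$, the quotient maps $\cR_{I,J}\to\cR_{I\cup\{i\},J}$ and the inclusions $\cR_{I,J}\to\cR_{I,J\setminus\{j\}}$. The signs are those of the tensor product of the one-variable complexes
$$\cR\oplus\C[[z]]\longrightarrow\C((z)),\qquad(f,g)\mapsto[f]-g.$$

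The natural map $\mathcal A^{0,\bullet}_X\to\bigoplus_I\cR_{I,I}\subset\cR^{\rm tot}$ is a quasi-isomorphism. To see this, change one variable at a time as in Lemma \ref{exp}. The cokernel consists of formal series. Its part with $b>0$ is contractible as in that lemma. Its part with $b=0$ is contractible because
$$0\to\C[[z]]\to\C((z))\oplus\C[[z]]\to\C((z))\to0$$
is split exact.

Let $N$ be a quotient of two coherent differential graded $L^\bullet$-submodules of $L^\bullet\otimes V(*D)$. Put
$$N_{I,J}=\Gamma(X,N\otimes_{\cO_X}\cR_{I,J}),\qquad R(N)=\Gamma(X,N\otimes_{\cO_X}\cR^{\rm tot}).$$
This is a double complex. Its differential $\db$ is that of $\cR^{\rm tot}$. Its differential $\p$ is given by the Leibniz rule, and \emph{preserves each summand} $N_{I,J}$. If the terms of $N$ are locally free, then
\begin{equation}\label{AR}
A^{0,\bullet}(X,N)\to R(N)\quad\text{is a $\db$-quasi-isomorphism.}
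\end{equation}

If $K\subset J$, the $z_k$ with $k\in K$ form a regular sequence on $\cR_{I,J}$, and the quotient is the sheaf $\cR_{I\setminus K,J\setminus K}$ of the stratum $D_K$. If $K\not\subset J$, one of these $z_k$ is invertible. Thus vector bundles on strata have no higher Tor with $\cR_{I,J}$, and for them $R$ may be computed on the stratum. All coherent sheaves below are finite extensions of such bundles, so $R$ is exact on them.

\begin{lemma}\label{can}
The double complex $R(L\otimes V^0)$ is strong.
\end{lemma}
\begin{proof}
Put $N=L\otimes V^0$ and $B=B_{\{1,\dots,r\}}(X,\bV)$. Then $B\subset N_{\emptyset,\emptyset}$. The monomials of $B$ with $b=0$ are holomorphic logarithmic, so \eqref{AR} extends to a morphism $B\to R(N)$. By \eqref{incl} it is a $\db$-quasi-isomorphism. In view of Proposition \ref{unitary} and Lemma \ref{alg}(2), it suffices to prove two claims.

\emph{The inclusion $B\subset N_{\emptyset,\emptyset}$ is a $\p$-quasi-isomorphism.} We compare $\Sigma^{\log}$ or $\Sigma^\rho$ with $\Sigma^{\rm mer}$ at $a=0$. For $b=0$ the monomials agree. For $b>0$ and fixed $\epsilon'$, the $\p$-cohomology on both sides is spanned by $\bar z^b(d\bar z/\bar z)^{\epsilon'}$. So Lemma \ref{exp} applies.

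\emph{The projection $(H_\p R(N),\db)\to(H_\p N_{\emptyset,\emptyset},\db)$ is a quasi-isomorphism.} Let $j\in J$. Locally, the Lie derivative $[\p,\iota_{z_j\p_j}]$ acts on $N\otimes(\cR_{I,J\setminus\{j\}}/\cR_{I,J})$ diagonally, with the nonzero eigenvalues $m+\rho_j$, $m\leq-1$. So this quotient is $\p$-acyclic. For fixed $I\neq\emptyset$, the complexes $H_\p N_{I,J}$ therefore form a cube of isomorphisms, whose total complex is acyclic. Filtering by $|I|$ shows that the kernel of the projection is acyclic.
\end{proof}

\subsection{Elementary complexes}
Let $w$ have level $\lambda$. If $w_k$ has no plus sign, let $w[k]$ be obtained by adding one there. For a set $K$ of such indices put
$$\gr^w_K=V^w\Big/\sum_{k\in K}V^{w[k]}.$$
This is a vector bundle on $D_K$. Its frame consists of the $z^av$ with $a_k=\lambda e_k$ for all $k\in K$. A \emph{block} is a complex of one of the following two kinds:
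\begin{itemize}
\item $L\otimes\gr_K^w$, where $\lambda=0$ and $K$ may be empty;
\item $\bar L\otimes\gr_K^w$, where $\lambda$ is arbitrary and $K$ contains an index $k_0$ with $e_{k_0}>0$.
\end{itemize}

\begin{lemma}\label{block}
Let $N$ be a block.
\begin{enumerate}
\item If $w_i$ has a plus sign and $i\in J$, then $N_{I,J}$ is $\p$-acyclic.
\item $R(N)$ is strong.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We may assume $K\subset J$ and work locally. For the first kind put $\xi=z_i\p_i$. For the second put $\xi=z_i\p_i-(e_i/e_{k_0})z_{k_0}\p_{k_0}$ in adapted coordinates, so that $\iota_\xi\tau=0$. In both cases $\iota_\xi$ acts on $N\otimes\cR_{I,J}$. The sections are power series in $z_i$, and $[\p,\iota_\xi]$ multiplies the coefficient of $z_i^mz^av$ by $m+a_i-\lambda e_i>0$. So $[\p,\iota_\xi]$ is bijective, and the complex is acyclic.

(2) We use induction on the number of plus signs. The sequence
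$$0\to\gr_K^{w[i]}\to\gr^w_K\to\gr^w_{K\cup\{i\}}\to0$$
gives an exact sequence of blocks. On the summand $(I,J)$, the first term is $\p$-acyclic if $i\in J$, and the last is zero if $i\notin J$. So Lemma \ref{alg}(1) applies, and we may assume that $w$ has no plus sign.

Put $Z=D_K$ and $W=\gr^w_K$. Let $L_Z\subset L|_Z$ be the logarithmic complex of the stratum $Z$. The operator $\nabla-\lambda\tau$ is globally defined on $W$, and
$$(\nabla-\lambda\tau)(z^av)=\sum_{i\notin K}(a_i-\lambda e_i)\frac{dz_i}{z_i}\otimes z^av .$$
So it is an integrable logarithmic connection on $Z$ with residues in $[0,1)$. Multiply the flat Hermitian metric of $V$ by $|t|^{-2\lambda}$ and take the limit along the open part of $Z$. This gives a flat metric on $W$. It is independent of the choice of $t$, because $t/t'=1$ on $P$. By Lemma \ref{can}, $R(L_Z\otimes W)$ is strong.

Put $K'=K$ for the first kind and $K'=K\setminus\{k_0\}$ for the second. In both cases $\lambda\tau$ acts by zero on $N$. Filter $N$ by the number of factors $dz_k/z_k$ with $k\in K'$. The graded pieces are sums of shifts of $L_Z\otimes W$, indexed by the subsets of $K'$.

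Let $s_k$ be the canonical section of $\cO_X(D_k)$, and choose a smooth metric on this bundle. The form $\p\log|s_k|^2$ is global and $\p$-closed, and it differs from $dz_k/z_k$ by a smooth form. Products of these forms split the filtration of $R(N)$ as a $\p$-complex. Lemma \ref{alg}(1) finishes the proof.
\end{proof}

\subsection{Proof of the first main theorem}
Let $V$ be admissible of level $\mu$. Let $V_0$ be the lattice of level $0$ with plus signs at the same indices. Then $V_0(-P)\subset V\subset V_0$. Put
$$\cK=\Omega_\theta\otimes V,\qquad\cK'=L\otimes V_0+\theta\wedge L\otimes V,\qquad Q=\cK'/\cK .$$
If $\mu=0$, then $\cK'=\cK$.

\begin{prop}\label{key}
The double complexes $R(\cK')$ and $R(Q)$ are strong.
\end{prop}
\begin{proof}
If $P=0$, then $\cK'$ is a block and $Q=0$. Otherwise let $D_1,\dots,D_s$ be the components of $P$. Number them so that those carrying a plus sign for $V$ are $D_1,\dots,D_m$.

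For $\lambda\in\mathbb R$ and $1\leq j\leq s+1$, let $V_{\lambda,j}$ be the following lattice of level $\lambda$. Among the indices $i\le s$, it has plus signs exactly at $i<j$. At the indices $i>s$, it has the same signs as $V$. These lattices decrease in the lexicographic order of $(\lambda,j)$, with finitely many jumps in a bounded range. Each jump is a quotient $V_{\lambda,j}/V_{\lambda,j+1}$, which has the form $\gr^w_{\{j\}}$. We have
$$V_0=V_{0,m+1},\qquad V=V_{\mu,m+1},\qquad V_0(-P)=V_{1,m+1}.$$
Filter $\cK'$ and $Q$, respectively, by the complexes
\begin{align*}
&L\otimes V_0+\theta\wedge L\otimes V_{\lambda,j},&&(\mu,m+1)\leq(\lambda,j)\leq(1,m+1),\\
&(L\otimes V_{\lambda,j}+\theta\wedge L\otimes V)/\cK,&&(0,m+1)\leq(\lambda,j)\leq(\mu,m+1).
\end{align*}
The smallest term of the first filtration is the block $L\otimes V_0$. By \eqref{split}, all the other graded pieces are the blocks
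$$G^{\lambda,j}=\bar L\otimes(V_{\lambda,j}/V_{\lambda,j+1}),$$
multiplied by $\theta$ in the first filtration. By Lemmas \ref{block}(2) and \ref{alg}(1), it suffices to show that the connecting maps in $\p$-cohomology vanish. We check this on each summand $(I,J)$.

If $J$ does not meet $\{1,\dots,s\}$, all the $G^{\lambda,j}_{I,J}$ are zero. Otherwise let $j=\min J$. For $j'<j$ we have $G^{\lambda,j'}_{I,J}=0$. For $j'>j$ this complex is $\p$-acyclic by Lemma \ref{block}(1). So only the blocks $G^{\lambda,j}$ and $L\otimes V_0$ can contribute. We separate them by the eigenvalues of a Lie derivative.

Patch the fields $z_j\p_j$ of adapted charts by a partition of unity. This gives a smooth section $\xi$ of $T_X(-\log D)$ near $D_j$, and $D_j$ contains the support of $\cR_{I,J}$. The restriction of $z_j\p_j$ to $T_X(-\log D)|_{D_j}$ does not depend on the chart. Also, $1/t$ is well defined up to holomorphic functions. Hence in every adapted chart
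$$\xi-z_j\p_j\in z_j\,C^\infty\otimes T_X(-\log D),\qquad\iota_\xi\theta+e_j/t\in C^\infty.$$
Put $\Lie_\xi=[\p,\iota_\xi]$. It commutes with $\p$. By the second relation, $\Lie_\xi\theta+e_j\theta$ is a logarithmic form, so $\Lie_\xi$ preserves both filtrations. By the first relation, it acts on $G^{\lambda,j}_{I,J}$ as the scalar $\lambda e_j$. It therefore acts on $\theta\wedge G^{\lambda,j}_{I,J}$ as $(\lambda-1)e_j$. On the $\p$-cohomology of $(L\otimes V_0)_{I,J}$ it acts as zero, since $\iota_\xi$ preserves that complex.

Within each filtration these scalars are distinct, unless $\theta\wedge G^{1,j}$ occurs. In that case $j\leq m$, and $(L\otimes V_0)_{I,J}$ is $\p$-acyclic by Lemma \ref{block}(1). So the source and the target of each connecting map are annihilated by coprime polynomials in $\Lie_\xi$. The connecting maps commute with $\Lie_\xi$, so they vanish.
\end{proof}

\begin{lemma}\label{change}
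If $c\ne0$, then $\Omega_\theta\otimes V\subset\Omega_\theta\otimes V_0$ is a quasi-isomorphism for $u\nabla+c\theta\wedge$, for every $u\in\C$.
\end{lemma}
\begin{proof}
The quotient is annihilated by $t$. Near a point of $D_j$ with $e_j>0$, put $\zeta=-e_j^{-1}tz_j\p_j$ in adapted coordinates. Then $\iota_\zeta\theta\equiv1$ modulo $t$, so $\iota_\zeta$ preserves $\Omega_\theta$. The Lie derivative $\Lie_\zeta$ maps $V_0$ into $tV_0$, and maps both $L^1$ and $\theta$ into $tL^1$. So it vanishes on the quotient, where consequently $[u\nabla+c\theta\wedge,\iota_\zeta]=c$.
\end{proof}

\begin{thm}\label{main}
Let $X$ be of class $\mathcal C$, $\theta$ good, $V$ admissible and $c\in\C$. Put $A=A^{0,\bullet}(X,\Omega^\bullet_\theta\otimes V)$. If $\alpha\in A$ and $(\db+c\theta\wedge)\p\alpha=0$, then $\p\alpha=(\db+c\theta\wedge)x$ for some $x\in A$. Moreover, on $U$ one has $\p\alpha=(\db+c\theta\wedge)\p\gamma$ for some $\gamma\in\Gamma(X,L\otimes V\otimes\cR)$.
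\end{thm}
\begin{proof}
We first construct a strong double complex $C$ and a morphism $f:A\to C$ which commutes with $c\theta\wedge$ and satisfies
\begin{equation}\label{model}
f\text{ is a quasi-isomorphism for }\db+u\p+c\theta\wedge,\text{ for every }u\in\C.
\end{equation}

If $c\neq0$, take $C=R(\Omega_\theta\otimes V_0)$. It is strong by Proposition \ref{key} applied to $V_0$. Property \eqref{model} follows from Lemma \ref{change} and from \eqref{AR}, by filtering by the holomorphic degree.

If $c=0$, take the cone of $R(\cK')\to R(Q)$ in the $\db$-direction,
$$C^{p,q}=R(\cK')^{p,q}\oplus R(Q)^{p,q-1}.$$
Here $\p$ preserves both summands, so $C$ is strong by Proposition \ref{key} and Lemma \ref{alg}(1). Since $R$ is exact, the composite $A\to R(\cK)\to C$ is a $\db$-quasi-isomorphism. This gives \eqref{model}.

By Lemma \ref{alg}(3), we have $f(\p\alpha)=(\db+c\theta\wedge)\p\tilde\gamma$ for some $\tilde\gamma\in C$. Property \eqref{model} with $u=0$ now gives $x$. For $\gamma$ take the component of $\tilde\gamma$ with $I=J=\emptyset$.
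\end{proof}

\begin{rem}\label{range}
Let $X=\mathbb P^1$, $D=\{0,\infty\}$ and $\theta=d(z^e)$ with $e\geq0$, so that $P=e\cdot\infty$. Let $c=0$ and $0<\varepsilon<1$. For $V=\cO_X$ and $\nabla=d+\varepsilon\,dz/z$, the residues are $\varepsilon$ and $-\varepsilon$. The map $\nabla:H^0(V)\to H^0(\Omega^1_\theta\otimes V)$ is nonzero, so the conclusion of the theorem fails. For $V=\cO_X(-D-P)$ and $\nabla=d-\varepsilon\,dz/z$, the residues are $1-\varepsilon$ and $e+1+\varepsilon$. The map $\nabla:H^1(V)\to H^1(\Omega^1_\theta\otimes V)$ is, up to sign, the Serre dual of the previous map, so the conclusion fails again.
\end{rem}

\section{Applications to closedness and degeneracy}\label{s4}

\begin{cor}\label{deg}
Under the hypotheses of Theorem \ref{main}, every element of $H^0(X,\Omega^p_\theta\otimes V)$ is $\nabla$-closed. The dimension of $\mathbb H^k(X,(\Omega^\bullet_\theta\otimes V,u\nabla+c\theta\wedge))$ does not depend on $u$. In particular, the spectral sequence
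$$E_1^{p,q}=H^q(X,\Omega^p_\theta\otimes V)\Rightarrow\mathbb H^{p+q}(X,(\Omega_\theta^\bullet\otimes V,\nabla))$$
degenerates at $E_1$.
\end{cor}
\begin{proof}
For holomorphic $\alpha$, the theorem with $c=0$ shows that $\nabla\alpha$ is $\db$-exact. It has type $(p+1,0)$, so it is zero. By \eqref{model} and Lemma \ref{alg}(3), the hypercohomology is computed for every $u$ by the same subcomplex $(\Ker\p,\db+c\theta\wedge)$ of $C$. The last assertion follows by taking $c=0$ and comparing $u=0$ with $u=1$.
\end{proof}

\section{Applications to deformations}\label{s5}

The sheaf $T_\theta$ consists of the logarithmic vector fields $\xi$ for which $\iota_\xi\theta$ is holomorphic. It is closed under the bracket because $d\theta=0$. Once Theorem \ref{main} is available, the Tian--Todorov method applies in the form used in \cite[Section 4]{LRW}, where the volume form is deformed together with the complex structure.

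\begin{thm}\label{btt}
Let $X$ be of class $\mathcal C$ and $\theta$ good. Suppose that $c_1(X)=\sum b_i[D_i]+\nu[P]$ in $H^2(X,\mathbb R)$, with $b_i,\nu\in[0,1]$. For every $\db$-closed $\varphi_1\in A^{0,1}(X,T_\theta)$ there is a holomorphic family $\varphi(s)=s\varphi_1+s^2\varphi_2+\cdots$ in $A^{0,1}(X,T_\theta)$, defined for small $s$, such that
$$\db\varphi=\tfrac12[\varphi,\varphi].$$
\end{thm}
\begin{proof}
Put $V=(\Omega^n_\theta)^{-1}=\cO_X(-K_X-D-P)$. Then $c_1(V)=-\sum a_i[D_i]$, where $a_i=(1-\nu)e_i+1-b_i$. By the $\p\db$-lemma on $X$, there is a smooth metric $h$ on $V$ such that $h\prod|s_i|^{2a_i}$ is flat on $U$. Its Chern connection is logarithmic with residues $a_i$. So $V$ is admissible with $\mu=1-\nu$.

Let $\Omega_0$ be a nowhere vanishing holomorphic section of $\Omega^n_\theta\otimes V$. Contraction with it identifies $T_\theta$ with $\Omega^{n-1}_\theta\otimes V$. For $\varphi\in A^{0,1}(X,T_\theta)$, the contraction $i_\varphi$ acts on $A$, and
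\begin{equation}\label{conj}
e^{-i_\varphi}(\p+\db)e^{i_\varphi}=\p+\db+(\p i_\varphi-i_\varphi\p)+i_{\db\varphi-\frac12[\varphi,\varphi]}.
\end{equation}
This formula holds on $U$ by \cite{LRY}, and hence on $X$ by continuity.

Suppose that $\varphi=\sum_{0<j<k}s^j\varphi_j$ satisfies $\db\varphi-\frac12[\varphi,\varphi]\equiv s^ko$ modulo $s^{k+1}$. The Jacobi identity gives $\db o=0$. By \eqref{conj}, the operator $\db+\p i_\varphi-i_\varphi\p$ has square zero modulo $s^k$. We solve
$$(\db+\p i_\varphi)\Omega(s)\equiv0\pmod{s^k},\qquad\Omega(0)=\Omega_0,$$
order by order, with $\Omega(s)$ of type $(n,0)$. This is possible by Theorem \ref{main} with $c=0$, because at each order the obstruction is $\db$-closed and $\p$-exact.

Now apply \eqref{conj} to $\Omega(s)$ and take the component of type $(n-1,2)$. We obtain
$$s^k\,i_o\Omega_0\equiv\db\big(i_\varphi\Omega(s)\big)+\tfrac12\p\big(i_\varphi^2\Omega(s)\big)\pmod{s^{k+1}}.$$
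The left side is $\db$-closed. By Theorem \ref{main} again, $i_o\Omega_0$ is $\db$-exact, and hence so is $o$.

Choose Hermitian metrics on $X$ and $T_\theta$, with Green operator $G$. We may then continue the induction with $\varphi_k=\frac12\db^*G\sum_{i+j=k}[\varphi_i,\varphi_j]$. This is Kuranishi's series. The bracket is a first order bidifferential operator on the vector bundle $T_\theta$, so the usual majorant and elliptic regularity arguments \cite[Chapter 4]{MK} show that the series converges to a smooth solution for small $s$.
\end{proof}

\end{document}
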